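\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Double exponential growth for Euler patches in a smooth domain without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\pagestyle{plain}

\begin{abstract}
The known examples of double exponential growth for the two dimensional Euler equation in a bounded domain rely on a reflection symmetry. We show that for vortex patches no symmetry is needed. In every smooth bounded simply connected domain we construct a $C^{2,\alpha}$ patch, carried by a background vorticity, whose curvature grows at least double exponentially for all time. The growth survives arbitrary measurable changes of the background away from one boundary point, subject only to size constraints. In a strictly convex domain, two disjoint patches with no background are enough. Both results follow from a local criterion at the wall.
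\end{abstract}

\section{Introduction}

Let $D\subset\mathbb R^2$ be a bounded simply connected domain with $C^\infty$ boundary. The vorticity $\omega$ of an ideal incompressible fluid in $D$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta_D)^{-1}\omega ,
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\Delta_D$ is the Dirichlet Laplacian.

By the theorem of Yudovich \cite{Y63,MP}, every $\omega_0\in L^\infty(D)$ gives rise to a unique global solution. Its velocity is continuous on $\overline D\times[0,\infty)$ and log-Lipschitz in space. The flow maps $\Phi_t$ are area preserving homeomorphisms of $\overline D$ which preserve $\partial D$, and $\omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}$ is continuous in $t$ with values in $L^1$. The standard bound $|\nabla_xG_D(x,y)|\le C(D)|x-y|^{-1}$ for the Green's function gives
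\begin{equation}\label{ubound}
\|\nabla(-\Delta_D)^{-1}\omega\|_{L^\infty}\le C(D)\|\omega\|_{L^1}^{1/2}\|\omega\|_{L^\infty}^{1/2}.
\end{equation}

We are interested in how fast a curve across which the vorticity jumps can bend.

\begin{definition}
Let $0<\gamma<2$. We write $C^{1+\gamma}$ for $C^{1,\gamma}$ if $\gamma\le1$, and for $C^{2,\gamma-1}$ if $\gamma>1$. A $C^{1+\gamma}$ patch is an open set $\Omega\subset D$ bounded by a simple closed $C^{1+\gamma}$ curve, which may touch $\partial D$. If $\tau(s)$ is the unit tangent of $\partial\Omega$ as a function of arc length, we put
\[
[\Omega]_\beta=\sup_{s\neq s'}\frac{|\tau(s)-\tau(s')|}{|s-s'|^\beta},\qquad 0<\beta\le1,
\]
and we put $[\Omega]_\beta=\infty$ if $\partial\Omega$ is not $C^1$. Thus $[\Omega]_1$ is the maximal curvature.
\end{definition}

Persistence of $C^{1,\gamma}$ regularity of a patch in the plane was proved by Chemin \cite{Ch}, and then by Bertozzi and Constantin \cite{BC}. Patches which may touch a wall were treated by Kiselev, Ryzhik, Yao and Zlato\v s \cite{KRYZ} in the half plane, and by Kiselev and Li \cite{KL} in a smooth bounded domain. It is shown in \cite{KL} that, for $\gamma<1$, finitely many $C^{1,\gamma}$ patches with disjoint closures remain $C^{1,\gamma}$ for all time. Their norms grow at most triple exponentially, and at most double exponentially for a single patch or for an odd pair in the disk.

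Lower bounds are known in much less generality. Kiselev and \v Sver\'ak \cite{KS} found a smooth solution in the disk whose vorticity gradient grows double exponentially. Their construction was carried over to domains with a symmetry axis by Xu \cite{Xu}, and to an odd pair of patches in the disk in \cite{KL}. Zlato\v s \cite{Z2} obtained the maximal rate in the half plane, and Cao, Fan and Qin \cite{CFQ} treated the hemisphere. In the whole plane, double exponential behavior has been obtained with an external strain \cite{De}, or with non-integrable vorticity \cite{CZ,DMW}.

To our knowledge, every earlier example of double exponential growth for all time in a bounded domain rests on odd symmetry. The symmetry fixes the hyperbolic point, and it forces all of the vorticity, however it is rearranged later, to contribute to the strain at that point with one sign. Without it, vorticity that has left the region of growth can come back and reverse the strain, and there is no known way to follow that vorticity for infinite time. Our argument does not need to follow it. Throughout the paper,
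\[
\mu=\frac1\pi\Big(1+\frac2\gamma\Big).
\]

\begin{thm}\label{general}
Let $D$ be any smooth bounded simply connected domain and let $0<\gamma<6/5$. There is $\epsilon=\epsilon(D,\gamma)>0$ such that, for every $p_0\in\partial D$ and every neighborhood $V$ of $p_0$, there is a $C^{1+\gamma}$ patch $\Omega\subset V$ with the following property. Let $\zeta$ be any measurable function on $D$ with
\[
\zeta=\tfrac43\ \text{ in }V\cap D,\qquad -\epsilon\le\zeta\le\tfrac43,\qquad \|\zeta\|_{L^1}\le\epsilon .
\]
Then the solution of \eqref{euler} with $\omega_0=\zeta-\chi_\Omega$ satisfies
\begin{equation}\label{growth}
[\Phi_t(\Omega)]_\beta\ge\tfrac14\exp\big(\beta e^{\mu t}\big)\qquad\text{for all }t\ge0,\ 0<\beta\le1 .
\end{equation}
\end{thm}

When the curvature $\kappa$ of $\partial D$ is positive, the data can be taken in the class studied in \cite{KL}. Let $U_1$ be the counter-clockwise velocity on $\partial D$ generated by $\omega\equiv1$. It is positive by Hopf's lemma. Put
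\[
\Theta_D=\max\Big\{1,\ \frac5{8\min_{\partial D}\kappa U_1}\Big\}.
\]
For a disk $\Theta_D=5/4$.

\begin{thm}\label{convex}
Suppose that $\kappa>0$ on $\partial D$ and that $\gamma>0$ satisfies $1+2/\gamma>2\Theta_D$. Then there are $\Theta>1$ and $C^{1+\gamma}$ patches $\Omega,\Omega'$ with disjoint closures such that the solution of \eqref{euler} with $\omega_0=\chi_\Omega+\Theta\chi_{\Omega'}$ satisfies \eqref{growth}.
\end{thm}

Both theorems come from a local statement. Given $p_0\in\partial D$, let $F$ be a conformal map of the unit disk onto $D$ with $F(1)=p_0$, and let $f(z)=F(e^{iz})$. By the Kellogg--Warschawski theorem, $f$ is smooth with $f'\ne0$ in the closed upper half plane. We write
\[
\Phi_t(p_0)=f(q(t)),\qquad q(t)\in\mathbb R,\quad q(0)=0,
\]
with $q$ continuous, and use the moving chart $x\mapsto f(q(t)+x)$. Let $\kappa(t)$ and $U(t)$ be the curvature of $\partial D$ and the counter-clockwise velocity at $\Phi_t(p_0)$. Finally, let
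\[
S_r=(-r,r)\times(0,r),\qquad \mathcal C_A=\{x_1<0,\ 0<x_2\le A|x_1|^{1+\gamma}\}.
\]

\begin{thm}\label{local}
Let $\gamma>0$ and $\Theta\ge1$ satisfy $1+2/\gamma>2\Theta$. Let $\delta,M>0$ and $0<r_0<1$. There is $A_*$, depending only on these numbers and on $f$, such that the following holds for $A\ge A_*$. Suppose that $|\omega_0|\le M$ and $\sup\omega_0-\inf\omega_0\le\Theta$, and that for a constant $\theta$
\begin{gather}
\omega_0\circ f=\theta+\chi_{E_0}\ \text{ in }S_{r_0},\qquad
\mathcal C_{A/2}\cap S_{r_0}\subset E_0\subset\mathcal C_A\cap S_{r_0},\label{cusp}\\
\theta-2\kappa(t)U(t)\ge\tfrac14+\delta\qquad\text{for all }t\ge0.\label{shear}
\end{gather}
Let $E(t)=\{x\in S_1: f(q(t)+x)\in\Phi_t(f(E_0))\}$ and $\ell_0=\gamma^{-1}\log A$. Then there is a function $\ell(t)$ with $\frac12\ell_0e^{\mu t}\le\ell(t)\le2\ell_0e^{\mu t}$ such that, for all $t\ge0$,
\begin{gather}
E(t)\cap S_{e^{-\ell(t)}}\subset\mathcal C_{e^{\gamma\ell(t)}},\label{thin}\\
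E(t)\supset\{x:\ e^{-\ell(t)/2}<-x_1<e^{-\ell(t)/4},\ 0<x_2<-x_1\}.\label{fat}
\end{gather}
\end{thm}

\textbf{Remarks}. 1. For small $V$, the function $\zeta$ in Theorem \ref{general} may be smooth. It may also equal $\frac43(1-\chi_{\Omega'})$ for a large smooth patch $\Omega'$, which gives two disjoint patches on a constant background. We may also take $\zeta=\omega_*/K$ outside $V$, with $\omega_*\in L^\infty$ arbitrary and $K$ large. After rescaling time, this shows that every bounded initial vorticity can be changed in an arbitrarily small neighborhood of any boundary point so as to produce double exponential growth for all time.

2. We use no theorem on persistence of regularity. In Theorem \ref{convex} with $\beta\le\gamma<1$, the left side of \eqref{growth} is finite by \cite{KL}. In all cases, \eqref{thin} shows that the tip remains a cusp of order $1+\gamma$. Together, \eqref{thin} and \eqref{fat} show that $\mu$ is the exact double exponential rate at which its scale shrinks.

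3. The results fall short of the corresponding statement for smooth data. The condition $1+2/\gamma>2\Theta$ forces $\gamma<2$, so we do not obtain $C^\infty$ patches or smooth vorticities. In a domain which is not strictly convex we need the background $\zeta$. The wall is essential to the argument.

\medskip
Here is the mechanism. As in \cite{BaCh,KS}, vorticity that fills a quadrant over a logarithmic range $\ell$ of scales creates a strain of about $\ell/\pi$. This strain opens up ever smaller parts of the cusp, and so $\ell'\approx\mu\ell$. Fluid from far away can occupy only the outermost $N\approx e^{\Theta t/\pi}$ logarithmic scales, but it may produce a strain of size $N$ with the wrong sign. We show that it spoils at most $O(N^2)$ scales of the quadrant, which is negligible when $\mu>2\Theta/\pi$.

This count is valid only if the spoiled scales cannot add to the adverse strain themselves. That is the role of \eqref{shear}, and it is our substitute for symmetry. We prove that a vorticity with values in $[0,1]$, however it is arranged, can move a point at height $h$ ahead of the wall point below it with speed at most $h/4$. A wall shear larger than $1/4$ therefore makes the normal line through the tip a one-way barrier, which keeps $E(t)$ on the side where its contribution has the good sign.

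The hyperbolic approximation of the velocity and the use of an expanding region of known vorticity come from \cite{KS}. The logarithmic error near the wall appears in \cite{Z1}, and moving barriers for patches are used in \cite{KRYZ}. Wall shear as a source of gradient growth goes back to Yudovich, see \cite{Y00,MSY}.

Section 2 contains the proof of Theorem \ref{local}. Theorems \ref{general} and \ref{convex} are deduced from it in Sections 3 and 4. The estimates of the Biot--Savart law are proved in the Appendix.

\section{Single cusp case}

In this section $\omega$ is as in Theorem \ref{local}, so in particular $\gamma<2$. Constants $C$ depend only on $f$, $M$, $\gamma$ and $\Theta$. We often omit $t$ from the notation.

Let $g(x,t)=\omega(f(q(t)+x),t)$ for $x\in S_1$. In the moving chart, particles solve $\dot x=v(x,t)$, where $v(0,t)=0$. Define the depth of a point, and the strain at depth $\sigma\ge0$, by
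\[
\sigma(x)=-\log\max\{|x_1|,x_2\},\qquad
\lambda(\sigma,t)=\int_{S_1\setminus S_{e^{-\sigma}}}Q(y)g(y,t)\,dy,\qquad Q(y)=-\frac{2y_1y_2}{\pi|y|^4}.
\]
For $x_1<0$ we also use the coordinate $m(x)=\log(|x_1|/x_2)$. Then
\[
x_2=e^{-\sigma-m_+},\qquad |x_1|=e^{-\sigma-m_-},
\]
where $m_\pm=\max\{\pm m,0\}$. Integration in polar coordinates gives
\begin{equation}\label{sector}
\int_{\{y_1<0,\ \sigma_1<\sigma(y)<\sigma_2,\ m(y)>m_0\}}Q(y)\,dy=\frac{\sigma_2-\sigma_1}{\pi(1+e^{2m_0})},\qquad -\infty\le m_0<\infty .
\end{equation}
The function $\lambda$ is continuous and $\lambda(0)=0$. Since $Q$ is odd in $y_1$, \eqref{sector} implies
\begin{equation}\label{lip}
|\lambda(\sigma_2)-\lambda(\sigma_1)|\le\frac\Theta\pi|\sigma_2-\sigma_1| .
\end{equation}

The next proposition contains all that we need to know about the velocity. It is proved in the Appendix.

\begin{prop}\label{velocity}
Let $x\in S_{1/8}$, $\sigma=\sigma(x)$ and $r=e^{-\sigma}$.

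\noindent{\rm(a)} We have $|v(x)-\lambda(\sigma)(-x_1,x_2)|\le Cr$.

\noindent{\rm(b)} If $x_2\le|x_1|$, and $g=\theta+\chi_E$ in $S_{4r}$ for a set $E$ with $E\cap S_{4r}\subset\{y_2\le H\}$, then
\[
\Big|\frac{v_2(x)}{x_2}-\lambda(\sigma)\Big|\le C+\frac1\pi\log_+\frac H{x_2}.
\]
{\rm(c)} If $g=\theta+\chi_E$ in $S_R$ for a measurable set $E$ and $R\le1$, then for $0<h<R/8$
\[
v_1(0,h)\le\Big(\frac14-\theta+2\kappa U+C\frac hR+C\sqrt h\Big)h .
\]
\end{prop}

Let $\nu$ be the midpoint of the interval $(\Theta/\pi,\mu/2)$, so that $\nu>1/\pi$ and $2\nu<\mu$. For a large number $N_0$, set
\begin{equation}\label{scales}
\begin{gathered}
N(t)=N_0e^{\nu t},\qquad W=2\pi(\nu+2)N,\qquad a=8NW,\qquad b=a+W,\\
\eta=\tfrac12\log N,\qquad \Delta=N/\sqrt{N_0}.
\end{gathered}
\end{equation}
Then $a'=2\nu a$, $\Delta'=\nu\Delta$, and $\Delta\ge\sqrt N\ge2\eta+1\ge3$. Define $\ell(t)$ by
\begin{equation}\label{ell}
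\ell'=\Big(1+\frac2\gamma\Big)\lambda(\ell,t)+C_1,\qquad \ell(0)=\ell_0 .
\end{equation}
If we set $\lambda=0$ for $\sigma<0$, then \eqref{lip} shows that this equation has a unique global solution.

The constants are chosen in the order $C_1$, $N_0$, $\ell_0$. The constant $C_1$ is fixed in the proof of Proposition \ref{upper}, and is absorbed in $C$ after that. The number $N_0$ depends also on $\delta$ and $r_0$. Finally, $\ell_0$ is large compared with $N_0^2$, and this determines $A_*$.

A dot will denote the right derivative along a particle trajectory. Proposition \ref{velocity}(a) and \eqref{lip} give, for $\sigma\ge N_0/2$,
\begin{equation}\label{sigmadot}
|\dot\sigma|\le|\lambda(\sigma)|+C<\nu\sigma,\qquad\text{and}\qquad |\dot\sigma-\lambda(\sigma)|\le C\ \text{ if }x_2<|x_1| .
\end{equation}

We first show that the strain can only increase beyond depth $N$.

\begin{prop}\label{oneside}
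For all $t\ge0$ we have $g=\theta+\chi_{E(t)}$ in $\{\sigma>N/2\}$, and
\[
E(t)\cap\{\sigma>N\}\subset\{x_1<0\}.
\]
Consequently, for $N\le\sigma_1\le\sigma_2$,
\begin{equation}\label{monotone}
\lambda(\sigma_1)\ge-\nu N,\qquad
0\le\lambda(\sigma_2)-\lambda(\sigma_1)=\int_{E(t)\cap\{\sigma_1<\sigma<\sigma_2\}}Q\,dy\le\frac{\sigma_2-\sigma_1}\pi .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{sigmadot}, $\sigma e^{-\nu t}$ decreases along a trajectory while $\sigma\ge N_0/2$. So a particle with $\sigma>N/2$ at some time satisfies the same inequality at all earlier times, and likewise for $\sigma>N$. Such a particle has never left the chart. It starts in $S_{r_0}$ if $e^{-N_0/2}\le r_0$. This proves the first claim.

Now apply Proposition \ref{velocity}(c) with $R=e^{-N/2}$. By \eqref{shear},
\[
v_1(0,h,t)\le(-\delta+Ce^{-N_0/2})h<0\qquad\text{for }0<h<e^{-N}.
\]
Hence a particle with $\sigma>N$ and $x_1\ge0$ has $x_1\ge0$ at all earlier times, and does not come from $E_0$. This proves the second claim. Then \eqref{monotone} follows from \eqref{sector} and \eqref{lip}.
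\end{proof}

The remaining estimates are made under the bootstrap assumption that, on an interval $[0,T]$,
\begin{equation}\label{boot}
\ell(t)\ge\tfrac12\ell_0e^{\mu t},\qquad \lambda(b(t),t)\ge N(t).
\end{equation}
Since $\mu>2\nu$ and $\ell_0$ is large compared with $N_0^2$, \eqref{boot} and \eqref{monotone} imply
\begin{equation}\label{boot2}
\ell\ge8a,\qquad \ell\ge16\Delta/\gamma,\qquad \lambda(\sigma)\ge N\ \text{ for all }\sigma\ge b .
\end{equation}
For particles with $x_1<0$ and $\sigma>N$, Propositions \ref{velocity} and \ref{oneside} give
\begin{equation}\label{mdot}
|\dot m+2\lambda(\sigma)|\le
\begin{cases}
Ce^{-m},& m\le0,\\[2pt]
C+\frac1\pi\log_+(H/x_2),& m\ge0,
\end{cases}
\end{equation}
where $H$ is any upper bound for the height of $E(t)\cap S_{4e^{-\sigma}}$. We may always take $H=4e^{-\sigma}$, and the second bound then becomes $C+m/\pi$.

This choice of $H$ is too crude deep inside the cusp. The next proposition provides a better one.

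\begin{prop}\label{upper}
Assume \eqref{boot}. Then for $0\le t\le T$, every point of $E(t)$ with $\sigma>\ell$ satisfies $m\ge\gamma(\sigma-\ell)$.
\end{prop}

\begin{proof}
Put $d=\sigma-\ell$ and $w=\gamma d-m$. In this proof $C_T$ may depend on $T$ and on all the parameters. When $d=0$ we have $\dot\sigma\le\lambda(\ell)+C<\ell'$, if $C_1$ is large. So a particle with $d>0$ has $d>0$ at all earlier times. Along it, $|\dot d|\le C_T(1+d)$ by \eqref{sigmadot}. Define
\[
\varepsilon(t)=\sup\Big\{\frac{w_+}{1+d}:\ x\in E(t),\ d>0\Big\}.
\]
By \eqref{cusp}, $\varepsilon(0)=0$. The set of $t_0\le T$ such that $\varepsilon=0$ on $[0,t_0]$ is closed, because $w$ is continuous along each trajectory. It remains to show that any such $t_0<T$ can be increased.

Suppose that a particle of $E$ has $d>0$ and $0\le w\le\frac\gamma2(1+d)$. Then $-1\le m\le\gamma d$, and \eqref{mdot} with $H=4e^{-\sigma}$ shows that $w/(1+d)$ increases at rate at most $C_T$. Hence $\varepsilon\le\gamma/2$ on some interval $[t_0,t_1]$ with $t_1>t_0$. This has two consequences on $[t_0,t_1]$.

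First, the points of $E(t)$ with $d>0$ have $m\ge\gamma d/2-1$. We apply \eqref{sector} and \eqref{monotone} on the shells $j<d<j+1$ and sum over $j\geq0$. This gives
\begin{equation}\label{flat}
0<\lambda(\ell)\le\lambda(\sigma)\le\lambda(\ell)+C\qquad\text{for }\sigma\ge\ell .
\end{equation}

Second, at a point with $d\ge0$ we may take
\begin{equation}\label{height}
H=C\exp\big(-\sigma-\gamma d+\varepsilon(t)(1+d)\big)
\end{equation}
in \eqref{mdot}. Indeed, a point of $E(t)\cap S_{4e^{-\sigma}}$ has depth $\ell+\tilde d$ with $\tilde d\ge d-\log4$. If $\tilde d>0$, its height is at most $\exp(-\ell-(1+\gamma-\varepsilon)\tilde d+\varepsilon)$. If $\tilde d\le0$, then $d\le\log4$ and the bound $4e^{-\sigma}$ is enough.

Now consider a particle of $E$ with $d>0$ and $w\ge0$. It has $m\ge-1$ and $x_2\ge e^{-\sigma-\gamma d}$. By \eqref{ell}, \eqref{sigmadot}, \eqref{mdot}, \eqref{flat} and \eqref{height},
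\[
\dot w=\gamma\dot\sigma-\gamma\ell'-\dot m\le(2+\gamma)\big(\lambda(\sigma)-\lambda(\ell)\big)+C-\gamma C_1+\varepsilon(t)(1+d)\le\varepsilon(t)(1+d).
\]
The last step fixes $C_1$. This is legitimate because the constants $C$ above do not depend on $C_1$, $N_0$, $\ell_0$ or $T$. Thus $w/(1+d)$ increases at rate at most $C_T\varepsilon(t)$ whenever it is nonnegative, and
\[
\sup_{[t_0,t_1]}\varepsilon\le C_T(t_1-t_0)\sup_{[t_0,t_1]}\varepsilon .
\]
If $t_1$ is close enough to $t_0$, it follows that $\varepsilon=0$ on $[t_0,t_1]$.
\end{proof}

We turn to a lower bound for $E(t)$. Let $\mathcal G(t)$ be the set of points with $x_1<0<x_2$ at which the five functions
\begin{gather*}
\varphi_1=\sigma-a,\qquad \varphi_2=m+\frac{\sigma-a}W,\qquad \varphi_3=m+\eta,\\
\varphi_4=m-\frac\gamma4(\sigma-\ell)-\Delta,\qquad \varphi_5=m-\gamma(\sigma-\ell)-\Delta
\end{gather*}
are positive. The first two cut off the scales which may have been spoiled, the third keeps the set away from the vertical axis, and the last two describe the tip.

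Note that
\begin{equation}\label{initial}
\mathcal G(0)\subset E_0 .
\end{equation}
Indeed, $\mathcal G(0)\subset S_{r_0}$. In $\mathcal G(0)$ we have $-\log|x_1|\le\sigma+\eta$. Since $\varphi_5>0$ and $\Delta\ge2\eta+1$, we obtain $m>\gamma(-\log|x_1|-\ell_0)+\log2$, that is, $x_2<\frac A2|x_1|^{1+\gamma}$.

\begin{prop}\label{lower}
Assume \eqref{boot}. Then $\mathcal G(t)\subset E(t)$ for $0\le t\le T$.
\end{prop}

\begin{proof}
We claim that if all $\varphi_j\ge0$ and $\varphi_i=0$ at some point, then $\dot\varphi_i<0$ there.

Let us first see why this suffices. A particle in $\mathcal G(t)$ has $\sigma>N$, so it stays in the chart, with $x_2>0$, on $[0,t]$. Let $s$ be the least time such that it lies in $\mathcal G$ throughout $(s,t]$. At time $s$ it has $x_1<0$, since $m\ge-\eta$, and all $\varphi_j\ge0$. By the claim, no $\varphi_i$ vanishes at time $s$. Therefore $s=0$ and the particle starts in $\mathcal G(0)$, so that \eqref{initial} applies.

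We prove the claim in five cases.

\textbf{Case 1}: $\varphi_1=0$. By \eqref{sigmadot}, $\dot\varphi_1<\nu a-2\nu a<0$.

\textbf{Case 2}: $\varphi_2=0$. Then $-\eta\le m\le0$ and $a\le\sigma\le a+W\eta\le\frac32a$. The strain may have the wrong sign here, but \eqref{monotone} and \eqref{mdot} give
\[
\dot m\le2\nu N+C\sqrt N\le3\nu N .
\]
Since $W$ is increasing,
\[
\dot\varphi_2\le3\nu N+\frac{\nu\sigma-2\nu a}W\le3\nu N-\frac{\nu a}{2W}=-\nu N .
\]

\textbf{Case 3}: $\varphi_3=0$. Then $\varphi_2\ge0$ gives $\sigma\ge a+W\eta\ge b$. By \eqref{boot2} and \eqref{mdot},
\[
\dot\varphi_3\le-2N+C\sqrt N+\nu/2<0 .
\]

\textbf{Case 4}: $\varphi_4=0$. Then $\varphi_5\ge0$ gives $\sigma\le\ell$. Hence $-\eta\le m\le\Delta$ and $\ell-\sigma\le8\Delta/\gamma$, so that $|\lambda(\sigma)-\lambda(\ell)|\le C\Delta$. By \eqref{sigmadot}, and by \eqref{mdot} with $H=4e^{-\sigma}$,
\[
-\dot\sigma\le\lambda(\ell)+C\Delta,\qquad \dot m\le-2\lambda(\ell)+C\Delta .
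\]
Using \eqref{ell}, $\gamma<2$ and $\lambda(\ell)\ge N$, we find
\[
\dot\varphi_4\le\Big(-2+\frac\gamma4+\frac{\gamma+2}4\Big)\lambda(\ell)+C\Delta\le-\frac N2+\frac{CN}{\sqrt{N_0}}<0 .
\]

\textbf{Case 5}: $\varphi_5=0$. Then $\varphi_4\ge0$ gives $\sigma\ge\ell$, and $m=\gamma(\sigma-\ell)+\Delta>0$. By Proposition \ref{upper} we may use \eqref{height} with $\varepsilon=0$, which gives $H/x_2\le Ce^\Delta$. By \eqref{ell}, \eqref{sigmadot}, \eqref{monotone} and \eqref{mdot},
\[
\dot\varphi_5\le(2+\gamma)\big(\lambda(\ell)-\lambda(\sigma)\big)+C+\frac\Delta\pi-\nu\Delta\le C-\Big(\nu-\frac1\pi\Big)\sqrt{N_0}<0 . \qedhere
\]
\end{proof}

We can now close the bootstrap.

\begin{proof}[Proof of Theorem \ref{local}]
Consider a time at which $\ell\ge\frac12\ell_0e^{\mu t}$ and $\mathcal G(t)\subset E(t)$. Put $\ell_*=\ell-8\Delta/\gamma$, so that $\ell_*\ge\ell/2\ge4a$. If $\sigma<\ell_*$ and $m>-\eta$, then $\varphi_5\ge\varphi_4>0$. Therefore $E(t)$ contains the sets
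\begin{equation}\label{sectors}
\{x_1<0,\ a<\sigma<\ell_*,\ m>0\}\quad\text{and}\quad\{x_1<0,\ 2a<\sigma<\ell_*,\ m>-\eta\}.
\end{equation}
By \eqref{sector} and \eqref{monotone}, the first of them gives
\begin{equation}\label{improve1}
\lambda(b)\ge-\nu N+\frac W{2\pi}=2N .
\end{equation}
The second, together with $\lambda(2a)\ge\lambda(b)>0$, gives
\[
\lambda(\ell)\ge\frac{\ell_*-2a}{\pi(1+1/N)}\ge\Big(1-\frac1N\Big)\frac\ell\pi-CN^2 .
\]
In the other direction, $\lambda(\ell)\le\nu N+\ell/\pi$ by \eqref{lip} and \eqref{monotone}. Inserting these bounds into \eqref{ell}, we obtain
\begin{equation}\label{improve2}
\Big|\frac{\ell'}\ell-\mu\Big|\le\frac\mu{N_0}e^{-\nu t}+\frac{CN_0^2}{\ell_0}e^{-(\mu-2\nu)t}.
\end{equation}
We choose $N_0$, and then $\ell_0$, so large that the integral of the right side over $[0,\infty)$ is at most $\log\frac32$.

By \eqref{initial}, the estimate \eqref{improve1} holds at $t=0$. So both inequalities in \eqref{boot} are strict at $t=0$. If \eqref{boot} holds on $[0,T]$, then Proposition \ref{lower}, \eqref{improve1} and \eqref{improve2} show that
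\[
\lambda(b)\ge2N,\qquad \tfrac23\ell_0e^{\mu t}\le\ell\le\tfrac32\ell_0e^{\mu t}\qquad\text{on }[0,T].
\]
By continuity, \eqref{boot} and these bounds hold for all $t\ge0$. Now \eqref{thin} is Proposition \ref{upper}. The inclusion \eqref{fat} follows from \eqref{sectors}, because $a\le\ell/4$ and $\ell_*\ge\ell/2$.
\end{proof}

\section{General domain}

We first describe the patch. Let $r_0<1/2$ and let $A$ be large. The curve
\[
x_2=\tfrac34A\,(-x_1)_+^{1+\gamma}
\]
is of class $C^{1+\gamma}$. It enters $S_{r_0}$ through the top side, reaches the origin, and continues along the positive $x_1$ axis. We close it up smoothly outside $S_{r_0}$, so that it bounds a domain $P\subset S_{2r_0}$ with
\[
P\cap S_{r_0}=S_{r_0}\setminus\mathcal C_{3A/4}.
\]
Then $\Omega=f(P)$ is a $C^{1+\gamma}$ patch with $p_0\in\partial\Omega$. If $\omega_0=\theta+1-\chi_\Omega$ in $f(S_{r_0})$, then \eqref{cusp} holds with $E_0=S_{r_0}\setminus P$.

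\begin{lemma}\label{curvature}
Assume the hypotheses of Theorem \ref{local}, with $A_*$ large enough. Let $\Omega$ be a patch which is disjoint from $f(E_0)$ and has $p_0\in\partial\Omega$. Then \eqref{growth} holds.
\end{lemma}

\begin{proof}
Fix $t$ and let $\rho=e^{-\ell(t)/2}$. We may assume that $\Gamma=\partial\Phi_t(\Omega)$ is a $C^1$ curve. It lies in $\overline D$ and passes through $\Phi_t(p_0)$, so it is tangent to $\partial D$ at that point. Let $L=4\max_{\mathbb R}|f'|$, and suppose that
\[
[\Phi_t(\Omega)]_\beta\le\tfrac14(L\rho)^{-\beta}.
\]
Follow $\Gamma$ from $\Phi_t(p_0)$ for arc length $L\rho$, in the direction which corresponds to $(-1,0)$ in the moving chart. The unit tangent changes by at most $1/4$ on this arc, and $f'$ changes by $O(\rho)$. So in the chart the arc has slope at most $1/2$ in absolute value, and it reaches a point $(-2\rho,x_2)$ with $0\le x_2\le\rho$.

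By \eqref{fat}, all points of the open upper half plane near this point belong to $E(t)$. They correspond to points outside $\Phi_t(\Omega)$, which is impossible near a point of $\Gamma$. Hence
\[
[\Phi_t(\Omega)]_\beta>\tfrac14(L\rho)^{-\beta}\ge\tfrac14\exp\Big(\beta\big(\tfrac14\ell_0e^{\mu t}-\log L\big)\Big),
\]
and \eqref{growth} follows for large $\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\gamma<6/5$, we have $1+2/\gamma>2\Theta$ for $\Theta=\frac43+\epsilon$, if $\epsilon<1$ is small. Choose $r_0$ with $f(S_{2r_0})\subset V$. Let $\Omega$ be the patch constructed above, with $A\ge A_*$ for the parameters $\Theta$, $M=\frac43$ and $\delta=\frac1{24}$. It does not depend on $\zeta$.

The function $\omega_0=\zeta-\chi_\Omega$ takes values in $[-\epsilon,\frac43]$ and satisfies \eqref{cusp} with $\theta=\frac13$. Moreover $|\omega_0|\le|\zeta|$, and the $L^p$ norms of the vorticity are conserved. By \eqref{ubound},
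\[
|2\kappa(t)U(t)|\le C(D)\sqrt\epsilon\le\tfrac1{24}\qquad\text{for all }t\ge0,
\]
if $\epsilon$ is small. Since $\frac13-\frac1{24}=\frac14+\frac1{24}$, condition \eqref{shear} holds. Lemma \ref{curvature} completes the proof.
\end{proof}

Near $p_0$ we have used only the inclusions in \eqref{cusp}. So the conclusion is also stable under changes of the patch: the arc $x_2=\frac34A|x_1|^{1+\gamma}$ may be replaced by any graph lying between $\frac12A|x_1|^{1+\gamma}$ and $A|x_1|^{1+\gamma}$.

\section{Strictly convex domain with no background vorticity}

Here the shear required in \eqref{shear} comes from the curvature of the wall.

\begin{proof}[Proof of Theorem \ref{convex}]
Reflecting the domain and changing the sign of the vorticity preserves \eqref{euler} and $\Theta_D$. It is therefore enough to construct an example of the form
\[
\omega_0=-\chi_\Omega-\Theta\chi_{\Omega'} .
\]
Choose $\Theta>\Theta_D$ with $1+2/\gamma>2\Theta$. By the definition of $\Theta_D$, there is $\delta>0$ such that
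\[
-1+2\Theta\kappa U_1\ge\tfrac14+2\delta\qquad\text{on }\partial D .
\]
Let $\Omega'=F(\{|z|<s\})$, with $s<1$ close to $1$. For any $\Omega\subset D\setminus\Omega'$ we have $0\le\omega+\Theta\le\Theta$ and $\|\omega+\Theta\|_{L^1}\le\Theta|D\setminus\Omega'|$ at all times. Applying \eqref{ubound} to $\omega+\Theta$, we get
\[
\big|U(t)+\Theta U_1(\Phi_t(p_0))\big|\le C(D)\,\Theta\,|D\setminus\Omega'|^{1/2}.
\]
We fix $s$ so that this gives $-1-2\kappa(t)U(t)\ge\frac14+\delta$ for all $t\ge0$. This is \eqref{shear} with $\theta=-1$.

Next choose $r_0$ so that $f(S_{2r_0})$ and $\Omega'$ have disjoint closures. Let $\Omega$ be the patch from Section 3, with $A\ge A_*$ for $M=\Theta$. Then $\omega_0$ takes values in $[-\Theta,0]$ and satisfies \eqref{cusp} with $\theta=-1$. Lemma \ref{curvature} now gives \eqref{growth}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{velocity}]
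We identify $\mathbb R^2$ with $\mathbb C$. The Green's function of the upper half plane $\mathbb H$ is $G(x,y)=\frac1{2\pi}\log\frac{|x-\bar y|}{|x-y|}$. The components of $K=\nabla_x^\perp G$ are
\[
K_1=\frac1{2\pi}\Big(\frac{y_2-x_2}{|x-y|^2}+\frac{y_2+x_2}{|x-\bar y|^2}\Big),\qquad
K_2=\frac2\pi\,\frac{x_2y_2(x_1-y_1)}{|x-y|^2|x-\bar y|^2},
\]
and $K_1-iK_2=\dfrac{y_2}{\pi(x-y)(x-\bar y)}$. Since $|x-\bar y|\ge\max\{y_2,|x-y|\}$,
\begin{equation}\label{near}
|K|\le\frac1{\pi|x-y|},\qquad |K_2|\le\frac{2x_2}{\pi|x-y|^2}.
\end{equation}
For $y\in\mathbb H\setminus S_{4r}$ we have $|y|\ge2|x|$, and expansion in $x$ gives
\begin{equation}\label{far}
K(x,y)-K(0,y)=Q(y)(-x_1,x_2)+O\Big(\frac{r^2}{|y|^3}\Big),\qquad
\frac{K_2(x,y)}{x_2}=Q(y)+O\Big(\frac r{|y|^3}\Big).
\end{equation}
Define
\[
I[g](x)=\int_{S_1}\big(K(x,y)-K(0,y)\big)g(y)\,dy .
\]
We use \eqref{near} in $S_{4r}$ and \eqref{far} outside it. Since $\int_{S_{4r}\setminus S_r}|Q|\le C$, this gives
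\begin{equation}\label{Ig}
I[g](x)=\lambda(\sigma)(-x_1,x_2)+O(r).
\end{equation}
In the same way,
\begin{equation}\label{Itilde}
|\tilde g(y)|\le C|y|\quad\Longrightarrow\quad I_1[\tilde g](x)=O(|x_1|+r^{3/2}).
\end{equation}

\textbf{Reduction to a flat wall.} We claim that
\begin{equation}\label{reduce}
v_1=I_1[g]+2\kappa Ux_2+O(|x_1|+r^{3/2}),\qquad v_2=I_2[g]+O(x_2).
\end{equation}
Let $J(x)=|f'(q+x)|^2$, and let $\Psi(x)$ be the value of $(-\Delta_D)^{-1}\omega$ at $f(q+x)$. By periodicity of $f$, the functions $J$ and $1/J$ are smooth on $\overline{S_1}$, uniformly in $q$. Conformal invariance gives
\[
-\Delta_x\Psi=Jg,\qquad v(x)=\frac{\nabla^\perp\Psi(x)}{J(x)}-\frac{\nabla^\perp\Psi(0)}{J(0)},\qquad \nabla^\perp\Psi(0)=\big(J(0)^{1/2}U,\,0\big).
\]
On the real axis $\partial_1\arg f'=\kappa|f'|$. By the Cauchy--Riemann equations,
\[
\partial_2\log J(0)=-2\kappa J(0)^{1/2}.
\]

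Write $\Psi=\int_{S_1}G(\cdot,y)J(y)g(y)\,dy+\Psi_0$. The function $\Psi_0$ is harmonic in $S_1$, is bounded by $C$, and vanishes on $x_2=0$. Its odd extension is harmonic, so
\[
\partial_1\Psi_0(x)=O(x_2),\qquad \partial_2\Psi_0(x)-\partial_2\Psi_0(0)=O(|x_1|+r^2).
\]
The second formula in \eqref{reduce} follows from this, from $|J(y)/J(x)-1|\le C|x-y|$, and from the bound for $K_2$ in \eqref{near}.

For the first formula, write
\[
v_1(x)=\frac{\partial_2\Psi(x)-\partial_2\Psi(0)}{J(x)}+\Big(\frac1{J(x)}-\frac1{J(0)}\Big)J(0)^{1/2}U .
\]
The last term equals $2\kappa Ux_2+O(|x_1|+r^2)$. By \eqref{Itilde} with $\tilde g=(J-J(0))g$, the numerator of the first term is $J(0)I_1[g]+O(|x_1|+r^{3/2})$. Finally, $J(0)/J(x)=1+O(r)$, and $I_1[g]=O(r\log\frac1r)$ by \eqref{Ig}. This proves \eqref{reduce}.

\textbf{Proof of (a).} Combine \eqref{Ig} and \eqref{reduce}.

\textbf{Proof of (b).} Here $|x_1|=r$. By \eqref{far}, the contribution of $S_1\setminus S_{4r}$ to $I_2[g]$ is $(\lambda(\sigma)+O(1))x_2$.

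The kernel $K_2$ is odd in $y_1-x_1$, so its integral over $\{|y_1-x_1|<3r,\ 0<y_2<4r\}$ vanishes. On the rest of $S_{4r}$ it is $O(x_2r^{-2})$. Hence the constant $\theta$ contributes $O(x_2)$.

The kernel has one sign on each side of the line $y_1=x_1$. So the contribution of $E\cap S_{4r}$ is bounded in absolute value by
\[
\int_0^H\!\int_{-\infty}^{x_1}K_2\,dy_1\,dy_2=\frac{x_2}{2\pi}\int_0^{H/x_2}\log\frac{s+1}{|s-1|}\,ds\le x_2\Big(C+\frac1\pi\log_+\frac H{x_2}\Big).
\]
Together with \eqref{reduce}, this proves (b).

\textbf{Proof of (c).} Let $k(y)=K_1((0,h),y)-K_1(0,y)$. We will show that
\begin{equation}\label{quarter}
\int_{\mathbb H}k\,dy=-h,\qquad \int_{\mathbb H}k_+\,dy=\frac h4 .
\end{equation}
By \eqref{far}, $\int_{\mathbb H\setminus S_R}|k|\le Ch^2/R$. So \eqref{quarter} gives
\[
I_1[g](0,h)\le-\theta h+\frac h4+C\frac{h^2}R,
\]
and (c) follows from \eqref{reduce}.

To prove \eqref{quarter} we may take $h=1$, by scaling. Then
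\[
k(y)=\frac1{2\pi}\Big(\frac{y_2-1}{y_1^2+(y_2-1)^2}+\frac{y_2+1}{y_1^2+(y_2+1)^2}-\frac{2y_2}{y_1^2+y_2^2}\Big)=\frac1\pi\,\mathrm{Im}\,\frac1{y^3+y}.
\]
This function is integrable. Its integral in $y_1$ equals $-1$ for $0<y_2<1$ and $0$ for $y_2>1$, which gives the first identity.

Since $\mathrm{Im}(y^3+y)=y_2(1+3y_1^2-y_2^2)$, we have $k>0$ exactly when $y_2=s>1$ and $|y_1|<\xi:=\sqrt{(s^2-1)/3}$. Put
\[
\phi=\arctan\frac\xi s,\qquad \phi_\pm=\arctan\frac\xi{s\pm1}.
\]
The pairwise products of the tangents of these three acute angles add up to $3\xi^2/(s^2-1)=1$. Therefore $\phi_-+\phi+\phi_+=\pi/2$, and
\[
\int_{-\xi}^{\xi}k(y_1,s)\,dy_1=\frac{\phi_-+\phi_+-2\phi}\pi=\frac3\pi\Big(\frac\pi6-\phi\Big).
\]
As $s$ increases from $1$ to $\infty$, the angle $\phi$ increases from $0$ to $\pi/6$, and $s=\cos\phi/\sqrt{1-4\sin^2\phi}$. By Fubini's theorem,
\[
\int_{\mathbb H}k_+\,dy=\frac3\pi\int_0^{\pi/6}\Big(\frac{\cos\phi}{\sqrt{1-4\sin^2\phi}}-1\Big)d\phi=\frac3\pi\Big(\frac\pi4-\frac\pi6\Big)=\frac14 . \qedhere
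\]
\end{proof}

\end{document}
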